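\documentclass[11pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{\textbf{``Soft'' Affirmative Action:}\\ \textbf{When It Backfires, and by How Much}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\begin{onehalfspace}
Fershtman and Pavan showed by example that ``soft'' affirmative action may reduce minority hiring when minority candidates are harder to evaluate. We determine all the evaluation technologies in their model for which this can happen under optimal recruitment, with minorities favored in value, prior and hiring standard. Expanding the candidate pool can backfire if and only if minority evaluation is not perfectly revealing. Tilting search towards minorities can backfire if and only if a qualified minority candidate can fail an evaluation. Neither condition requires the two groups to be evaluated differently. We also find sharp bounds on the loss in hiring probability. For a tilt, the worst case is $1/8$ when good news is conclusive, and $1$ in the general model. With equal evaluation and conclusive good news, $5/9$ is the smallest minority share of new candidates that makes every expansion safe.
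\end{onehalfspace}
\end{abstract}

\newpage

\section{Introduction}

Under the National Football League's Rooney Rule, a team looking for a head coach must interview minority candidates, but may then hire whomever it likes. Many firms and universities take a similar approach: they try to influence who is considered, and leave the final decision alone. Such measures are known as ``soft'' affirmative action (SAA).

Fershtman and Pavan (2021), henceforth FP, discovered that SAA can hurt its intended beneficiaries even when recruiters are unbiased.\footnote{Descriptions of FP's results and examples refer to the April 2020 version, arXiv:2004.14953.} In their model, a committee divides its time between evaluating candidates and searching for new ones. A policy may \emph{expand} the pool, by making search productive, or \emph{tilt} search towards the minority. Either policy changes the value of search, and with it the committee's patience with candidates who start badly. For each policy, FP exhibit parameters under which the probability of a minority hire falls, although minority candidates are \emph{favored}: they are more valuable, more likely to be qualified, and held to a lower standard. In all of these examples, minority evaluation is strictly noisier, and one good signal proves that a candidate is qualified. The examples leave open how widespread the effect is, how large it can be, and whether equal evaluation removes it. This paper addresses these three questions.

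We first describe the scope of the effect under the optimal recruitment rule. An expansion can hurt a favored minority if and only if minority evaluation is not perfectly revealing. A tilt can do so if and only if a qualified minority candidate can fail an evaluation (Proposition \ref{prop:class}). Moreover, the other parameters need not be chosen with care. If minority evaluation admits false positives and is noisier by any margin, then for \emph{all} values, priors and discount factors, and all sufficiently high and comparable standards, an expansion that brings in some non-minority candidates drives the probability of a minority hire to zero (Proposition \ref{prop:exclusion}). And for generic parameters, some tilt backfires (Proposition \ref{prop:generic}).

Next, consider the size of the effect. In FP's example of a tilt under the optimal rule, the probability of a minority hire falls by less than one percentage point. We show that, when good news is conclusive, the worst possible loss is exactly $1/8$ under the optimal rule and $1/4$ under FP's myopic rule (Propositions \ref{prop:myopic} and \ref{prop:eighth}). The key step is that a tilt of any size does no more harm than one additional evaluation per candidate. Without conclusive good news, no such protection exists: an arbitrarily small tilt can take the probability of a minority hire from nearly one to nearly zero (Proposition \ref{prop:reversal}).

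Finally, FP remark in their introduction that SAA is bound to work once the two groups are evaluated alike, as in a blind audition. If the groups may still differ in value, prior and standard, as they do in FP's propositions, this is false. The reversal just described occurs even with identical evaluation technologies. A version of the remark does hold for expansions when good news is conclusive. Equal evaluation then protects a favored minority provided that it accounts for at least $5/9$ of the new candidates, and this constant cannot be lowered (Proposition \ref{prop:frontier}).

The model, and the idea that search crowds out evaluation, are due to FP. Fershtman and Pavan (2024) develop the general theory of experimentation with search, and find further perverse effects, including of hard affirmative action. Our preliminary lemmas adapt known tools. The first uses the retirement argument of Whittle (1980). The second uses the running minimum of an index, as in Weber (1992). It is a version of the ``eventual purchase theorem'' of Kleinberg, Waggoner and Weyl (2016), Armstrong (2017) and Choi, Dai and Kim (2018), which Greminger (2022) extends to the discovery of new alternatives. Our contribution lies in the comparative statics. Other theoretical work on the Rooney Rule concerns implicit bias (Kleinberg and Raghavan, 2018) or failures of social learning (Komiyama and Noda, 2020). Aminian, Manshadi and Niazadeh (2025) study sequential hiring under explicit fairness constraints. We know of no earlier classification or worst-case bound for FP's model.

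\section{Model}

The environment is that of FP. A committee must fill one position. Candidates belong to the minority category $A$ or to category $B$. Independently of the others, a $j$-candidate is qualified ($\theta=H$) with probability $p_0^j$ and unqualified ($\theta=L$) otherwise. Hiring her is worth $v^j>0$ if she is qualified and zero if not.

The pool initially holds one candidate of each category. In each period $t=0,1,\dots$, the committee evaluates one candidate or searches. A search adds a $j$-candidate with probability $\mu^j$, and adds nobody with probability $1-m$, where $m=\mu^A+\mu^B\le1$. An evaluation produces a good or bad signal $s\in\{1,0\}$. Given $\theta$, signals are iid, with
\[
q_H^j=\Pr(s=1\mid H),\qquad q_L^j=\Pr(s=0\mid L).
\]
Let $p^j(\sigma)$ be the posterior after the signal history $\sigma$. As soon as $p^j(\sigma)\ge\bar P^j$ for some candidate, she is accepted and the process ends. If the decisive evaluation takes place in period $T$, the payoff is $\delta^Tp^j(\sigma)v^j$, where $\delta\in(0,1)$. We assume $q_H^j+q_L^j>1$ and $0<p_0^j<\bar P^j<1$.

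Write $q^j=(q_H^j,q_L^j)$. Throughout, $q^A\le q^B$ componentwise. FP also require $q^A\neq q^B$, in which case we call minority evaluation \emph{strictly noisier}. We say that \emph{good news is conclusive} if $q_L^A=q_L^B=1$, and that $(v,p_0,\bar P)$ \emph{favors $A$} if
\[
v^A>v^B,\qquad p_0^A>p_0^B,\qquad \bar P^A<\bar P^B .
\]
An \emph{expansion} changes the search technology from $\vec0$ to some $\mu\ne\vec0$. A \emph{tilt} changes it from $\mu$ to $\mu_\zeta=(\mu^A+\zeta,\mu^B-\zeta)$, with $0<\zeta\le\mu^B$. The \emph{loss} from a policy is the decrease in the probability that an $A$-candidate is hired. The policy \emph{backfires} if the loss is positive. Under both rules below, ties are resolved in favor of search first, and of category $A$ second.

\section{Myopic Recruitment Rule}

The simplest setting is FP's myopic rule with conclusive good news. Evaluating a $j$-candidate with history $\sigma$ is assigned the value $u^j(\sigma)=q_H^jp^j(\sigma)v^j$. Search is assigned the value $u^S=\delta\sum_j\mu^ju^j(\emptyset)$. The committee takes the action of highest value. Like FP, we assume in this section that $u^A(\emptyset),u^B(\emptyset)>u^S$, both before and after the policy.

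\begin{prop}\label{prop:myopic}
Suppose good news is conclusive and the committee is myopic. For each $\delta$, the supremum of the loss from a tilt, over all tilts and all other parameters, is $\delta/4$. The supremum over $\delta$ as well is $1/4$, even if $A$ is required to be favored and strictly noisier.
\end{prop}

A large tilt may lower the value of search so much that each $B$-candidate receives many additional evaluations. But it can do so only by making $B$-candidates correspondingly rare. The proof shows that this scarcity offsets all the additional evaluations except one.

\section{Optimal (forward-looking) Rule}

From now on the committee maximizes its expected discounted payoff.

\subsection{Preliminaries}

Consider a single $j$-candidate who has not yet been accepted, and suppose the committee may at any time retire with a lump sum $w\ge0$. The value $U^j$ of this problem and the value $C^j$ of evaluating at least once more satisfy
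\begin{align*}
U^j(\sigma,w)&=\max\{w,\,C^j(\sigma,w)\},\\
C^j(\sigma,w)&=\E\left[\mathbf 1_{\{p^j(\sigma,s)\ge\bar P^j\}}\,p^j(\sigma,s)v^j+\mathbf 1_{\{p^j(\sigma,s)<\bar P^j\}}\,\delta U^j((\sigma,s),w)\,\middle|\,\sigma\right].
\end{align*}
The candidate's \emph{index} $V^j(\sigma)$ is the unique $w$ with $C^j(\sigma,w)=w$. Let $G^j(w)=U^j(\emptyset,w)-w$ be the option value of a new candidate. The \emph{search index} $V^S(\mu)$ is the unique solution of
\begin{equation}\label{eq:search}
\rho w=\mu^AG^A(w)+\mu^BG^B(w),\qquad\text{where }\rho=(1-\delta)/\delta .
\end{equation}

\begin{lem}\label{lem:index}
It is optimal to evaluate a candidate of highest index when that index exceeds $V^S(\mu)$, and to search otherwise.
\end{lem}

This is the counterpart of FP's Lemma 2, and ``the optimal rule'' will mean this rule.\footnote{With conclusive good news, our indices are those used in FP's proofs. In general the posterior at acceptance is random, and it then matters that the committee cannot retire after an acceptance. Our definition builds this in, and we include a proof.} Let $\Gamma^j(\mu)$ be the probability that it hires a $j$-candidate.

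Imagine that each candidate's signals are drawn in advance. If they eventually lead to acceptance, let $\kappa^j$ be the lowest index she has before being accepted. Otherwise let $\kappa^j=0$. Put $h^j(w)=\Pr(\kappa^j>w)$. Below, $\kappa^A$ and $\kappa^B$ refer to the two initial candidates, and are independent.

\begin{lem}\label{lem:formula}
Let $W=V^S(\mu)$. The initial $A$-candidate is hired if $\kappa^A>W$ and $\kappa^A\ge\kappa^B$. The initial $B$-candidate is hired if $\kappa^B>\max\{\kappa^A,W\}$. If $\kappa^A,\kappa^B\le W$, neither is hired. In that event, provided $\mu\neq\vec0$, the position goes to category $j$ with probability
\[
S^j=\frac{\mu^jh^j(W)}{\mu^Ah^A(W)+\mu^Bh^B(W)} .
\]
Consequently, the loss from an expansion is
\begin{equation}\label{eq:exploss}
\Gamma^A(\vec0)-\Gamma^A(\mu)=\bigl(1-h^A(W)\bigr)\bigl(1-h^B(W)\bigr)\bigl(\pi-S^A\bigr),
\end{equation}
where $\pi=\Pr(\kappa^A>0,\ \kappa^A\ge\kappa^B\mid\kappa^A,\kappa^B\le W)$.
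\end{lem}

We say that a candidate is \emph{set aside} once her index is at most $V^S(\mu)$. Thus $\pi$ is the chance that the minority candidate would win if the committee had to return to the two candidates it has set aside. An expansion backfires exactly when $\pi>S^A$.

\subsection{Tilting search}

We begin with the technologies used in FP's examples.

\begin{prop}\label{prop:eighth}
Suppose good news is conclusive. For all parameters and every tilt,
\[
\Gamma^A(\mu)-\Gamma^A(\mu_\zeta)\ \le\ \frac14\min\left\{\frac{\delta}{1+\delta},\ \sqrt{q_H^B}\right\}\ <\ \frac18 .
\]
For each $\delta$, the supremum of the loss is $\delta/(4(1+\delta))$. The supremum over $\delta$ as well is $1/8$, even if $A$ is required to be favored and strictly noisier.
\end{prop}

Foresight thus halves the worst case. The term $\sqrt{q_H^B}$ shows that, within this class, the harm from a tilt is due to the lumpiness of evaluation. It vanishes uniformly as each evaluation becomes a small step.

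The picture changes once unqualified candidates can produce good signals.

\begin{prop}\label{prop:reversal}
Fix any $\delta$, any tilt with $\mu_\zeta^B>0$, and any $\varepsilon>0$. Let $\eta=(1-\delta)\mu_\zeta^A/(1-\delta\mu_\zeta^A)$.
\begin{enumerate}
\item[(i)] There are parameters with $A$ favored and strictly noisier such that
\[
\Gamma^A(\vec0),\,\Gamma^A(\mu)>1-\sqrt\eta-\varepsilon\qquad\text{and}\qquad\Gamma^A(\mu_\zeta)<\sqrt\eta/\mu_\zeta^B .
\]
\item[(ii)] There are parameters with $A$ favored and $q^A=q^B$ such that
\[
\Gamma^A(\vec0),\,\Gamma^A(\mu)>1-\eta-\varepsilon\qquad\text{and}\qquad\Gamma^A(\mu_\zeta)<\eta+\mu_\zeta^A/m .
\]
\end{enumerate}
In both cases, new candidates of either category have a higher index than search, before and after the tilt.
\end{prop}

Note that $\eta\to0$ if $\delta\to1$ or $\mu^A_\zeta\to0$. By (i), every tilt with $\mu_\zeta^B>0$ has worst-case loss one. By (ii), for every $\delta$, the worst-case loss from either type of policy is one even under equal evaluation.

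In the construction, a good first signal suffices for acceptance, while a candidate who starts badly needs two good signals. Her index falls sharply after the first bad signal, and hardly moves after later ones. The tilt raises the search index just above this plateau. Before the policy, a minority candidate is given almost unlimited time. After it, she is given one evaluation.

That construction is special, but the existence of a harmful tilt is generic.

\begin{prop}\label{prop:generic}
Fix any $(\delta,p_0,q,\bar P)$ with $q_H^A<1$, and any $\alpha\in(0,1)$. If $q_H^B<1$, then for all but countably many values of $v^A/v^B$ there are arbitrarily small tilts that backfire, with $\mu^A/m$ arbitrarily close to $\alpha$. If $q_H^B=1$, the same holds for all sufficiently large $v^A/v^B$ outside a countable set.
\end{prop}

The proof chooses the productivity of search $m$ so that the committee is nearly indifferent about one further evaluation. A small tilt changes that decision, while barely changing who arrives.

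\subsection{Expanding the pool}

Let $O^j=\bar P^j/(1-\bar P^j)$ denote the hiring standard in terms of odds.

\begin{prop}\label{prop:exclusion}
Suppose minority evaluation is strictly noisier and $q_L^A<1$. Fix any $\delta$, $v$, $p_0$, and any $\mu$ with $\mu^B>0$. There exist $\chi>1$ and $K$ such that, whenever $O^A\ge K$ and $O^B\le(O^A)^\chi$,
\[
\Gamma^A(\mu)=0\qquad\text{and}\qquad\Gamma^A(\vec0)\ge p_0^A\left(1-p_0^B/\bar P^B\right)>0 .
\]
\end{prop}

The minority may thus be arbitrarily more valuable, make up almost all arrivals, and face a standard whose odds are lower by a power. High standards take many evaluations to meet, so any difference in the speed of learning compounds. The committee then prefers waiting for a $B$-candidate to evaluating an $A$-candidate. With $p_0^A$ near one and $p_0^B$ near zero, the loss is near one for every such pair of technologies.

With conclusive good news, standards play no role and some expansions are safe. The next result identifies them exactly in two cases: the technology of FP's examples of expansions, and equal evaluation.

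\begin{prop}\label{prop:frontier}
Suppose good news is conclusive and $q_H^A=q<1$. Fix $\delta$ and $\mu^A,\mu^B>0$.
\begin{enumerate}
\item[(i)] If $q_H^B=1$, the expansion to $\mu$ backfires for some $(v,p_0,\bar P)$ favoring $A$ if and only if
\[
\delta\mu^B\left(\frac1{1-\delta+\delta q}+\frac{m}{q\mu^A}-1\right)>1 .
\]
\item[(ii)] If $q_H^B=q$, it backfires for some $(v,p_0,\bar P)$ favoring $A$ if and only if
\[
\frac{\mu^A}{m}<\bar\alpha(\omega)\equiv\frac1{2-q}\left(1-\frac1{(1+\omega)(1+(1-q)\omega)}\right),\qquad\text{where }\omega=\frac{\delta m}{1-\delta+\delta q}.
\]
\end{enumerate}
\end{prop}

The function $\bar\alpha$ is increasing, and $\omega$ has supremum $1/q$ over $\delta$ and $m$. Furthermore,
\[
\frac12<\bar\alpha(1/q)=\frac{1+q-q^2}{2+q-q^2}\le\frac59,
\]
with equality at $q=1/2$. Hence a minority share of $5/9$ is always safe in case (ii), and no smaller share is. A bare majority is not enough because the minority candidate may be set aside just below the cutoff, and her rival a full signal below it.

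\subsection{Which technologies allow backfiring}

We can now give the complete classification.

\begin{prop}\label{prop:class}
Fix any evaluation technologies $q^A\le q^B$, equal or not.
\begin{enumerate}
\item[(i)] Some expansion with $\mu^A>\mu^B>0$ backfires, for some $\delta$ and some $(v,p_0,\bar P)$ favoring $A$, if and only if $q^A\ne(1,1)$. In that case every $\delta$ close enough to one will do.
\item[(ii)] For each $\delta$, some tilt backfires for some $(v,p_0,\bar P)$ favoring $A$ if and only if $q_H^A<1$.
\end{enumerate}
\end{prop}

Both conditions concern minority evaluation alone. When $q_H^A=1$, a single bad signal disqualifies a candidate of either category. The committee then has no choice about how long to persevere, and a tilt is harmless.

\section{Discussion}

What does it take to make SAA safe? Narrowing the gap in evaluation does not suffice in general, and neither does closing it. The guarantees we have found come from the kind of evidence available and from the design of the policy. Conclusive bad news makes every tilt safe. Conclusive good news caps the loss from a tilt at $1/8$. An expansion that brings in only minority candidates is always safe, since $S^A=1$ in (\ref{eq:exploss}).

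Some questions remain. For expansions, we have not found the exact set of unsafe $(\delta,\mu)$ when good news is conclusive and $q_H^A<q_H^B<1$, or when $q^A=q^B$ and good news is inconclusive. For the myopic rule, we have treated only tilts under conclusive good news.

\newpage
\appendix
\section{Proofs}

Lemmas \ref{lem:index} and \ref{lem:formula} are proved in Appendix \ref{app:lemmas}. We drop category superscripts when no confusion can arise.

\medskip\noindent\emph{Basic facts.} As a function of $w$, $U$ is a supremum of affine functions with slopes in $[0,1]$, and $C$ is one with slopes in $[0,\delta]$. So $V(\sigma)$ is well defined, is at most $v$, and is proportional to $v$. Also $U(\sigma,0)\le U(\sigma,w)\le\max\{w,V(\sigma)\}$, and $V(\sigma)>0$ whenever $p(\sigma)>0$. The function $G$ is convex, nonincreasing, and positive exactly on $[0,V(\emptyset))$.

The difference $V^S(\mu)-w$ has the sign of $\sum_j\mu^jG^j(w)-\rho w$. This expression decreases in $w$ at rate at least $\rho$, so $V^S$ is continuous in $\mu$ and under uniform convergence of the $G^j$. For $\mu\ne\vec0$ we have $0<V^S(\mu)<\max_jV^j(\emptyset)$. From $C(\sigma,w)\le U(\sigma,0)+\delta w$ and from (\ref{eq:search}), respectively,
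\begin{equation}\label{eq:bounds}
V(\sigma)\le\frac{U(\sigma,0)}{1-\delta}\le\frac{p(\sigma)v}{1-\delta},\qquad V^S(\mu)\ge\delta\mu^jU^j(\emptyset,0).
\end{equation}

The posterior converges almost surely to $\mathbf 1_{\{\theta=H\}}$. Hence, if evaluation continues, a qualified candidate is eventually accepted, and the index of a candidate who is never accepted tends to zero. Since an accepted candidate is qualified with probability at least $\bar P$, we have $p_0\le h(0)\le p_0/\bar P<1$. By Lemma \ref{lem:formula},
\begin{equation}\label{eq:nosearch}
\Gamma^A(\vec0)\ge h^A(0)\bigl(1-h^B(0)\bigr)\ge p_0^A\bigl(1-p_0^B/\bar P^B\bigr)>0 .
\end{equation}

In the retirement problem it is optimal to evaluate while the index exceeds $w$, and this rule hires with probability $h(w)$. So $h(w)>0$ if and only if $G(w)>0$. Using the same rule when the lump sum is $w'<w$ lowers the payoff by at most $(1-h(w))(w-w')$. Therefore
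\begin{equation}\label{eq:slope}
h(w)(w-w')\le G(w')-G(w)\le w-w' .
\end{equation}

\medskip\noindent\emph{Conclusive good news.} Write $q=q_H$ and $r=1-q$. Let $p_i$ be the posterior after $i$ bad signals, $\lambda_i=qp_i$ the chance that the next signal is good, and $b_i=p_0(1-r^i)$ the chance of acceptance within $i$ evaluations. Bayes' rule gives
\begin{equation}\label{eq:bayes}
b_{i+1}-b_i=(1-b_i)\lambda_i,\qquad b_i=\frac{p_0-p_i}{1-p_i},\qquad z_i\equiv\frac{b_i}{1-b_i}=\frac{p_0-p_i}{1-p_0}.
\end{equation}
Evaluating once more before retiring gains $\lambda_i(v-\delta w)-(1-\delta)w$. For $w\le v$ this gain falls with $i$, so it is optimal to continue while it is positive. As in FP, the index is therefore
\[
V_i=v\,\psi(\lambda_i),\qquad\psi(\lambda)\equiv\frac{\lambda}{1-\delta+\delta\lambda}.
\]
If exactly $n$ of the $V_i$ exceed $w$, then $h(w)=b_n$. Also $U(\emptyset,0)=p_0v\psi(q)$. Summing the gains, and using $\lambda_n(v-\delta V_n)=(1-\delta)V_n$, we obtain for $\lambda_n>0$
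\begin{equation}\label{eq:Gsum}
G(V_n)=(1-\delta)V_n\sum_{i<n}\delta^i(1-b_i)\left(\frac{\lambda_i}{\lambda_n}-1\right).
\end{equation}

The next lemma holds for all evaluation technologies.

\begin{lem}\label{lem:tilt}
Suppose a tilt backfires. Then it changes the search index. Relabel the two search technologies as $\mu$ and $\mu'$ so that $W=V^S(\mu)>W'=V^S(\mu')$. Let $X$ be the category with $\mu^X>\mu'^X$, and $Y$ the other. Put $b=h^X(W)$, $b'=h^X(W')$, $z=b/(1-b)$ and $z'=b'/(1-b')$. Then
\[
G^X(W)>G^Y(W),\qquad G^X(W)\ge\rho W,\qquad b'>b>0,
\]
and there are $y>y'\ge1$ such that
\[
yG^X(W)\ge y'G^X(W')\qquad\text{and}\qquad\text{loss}\le\frac1{1+yz}-\frac1{1+y'z'} .
\]
\end{lem}

\noindent\textbf{Proof.} If the search index is unchanged, the tilt affects only $S^A$ in Lemma \ref{lem:formula}, and weakly raises it. So the index changes. Since $\Gamma^A+\Gamma^B=1$, the loss equals $\Gamma^Y(\mu)-\Gamma^Y(\mu')$ whichever of $\mu,\mu'$ is the original technology.

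From $W'<W$ we get $\sum_j\mu'^jG^j(W)<\rho W=\sum_j\mu^jG^j(W)$. Hence $G^X(W)>G^Y(W)\ge0$, which gives $\rho W\le G^X(W)$ and $b>0$.

Let $a=h^Y(W)$, and let $S,S'$ be the values of $S^Y$ under $\mu,\mu'$. If $\kappa^Y>W$, the same candidate is hired under both technologies. Given $\kappa^Y\le W$, category $Y$ wins with probability $(1-b)S$ under $\mu$, and with probability at least $(1-b')S'$ under $\mu'$. Thus
\[
0<\text{loss}\le(1-a)\left[(1-b)S-(1-b')S'\right].
\]
In particular $\mu^Ya>0$. Let $k=\mu^X/(\mu^Ya)$, $k'=\mu'^X/(\mu^Ya)$, $y=1+k$ and $y'=1+k'$. Because $\mu'^Yh^Y(W')\ge\mu^Ya$,
\[
(1-b)S=\frac{1-b}{1+kb}=\frac1{1+yz},\qquad(1-b')S'\ge\frac{1-b'}{1+k'b'}=\frac1{1+y'z'} .
\]
This proves the bound on the loss. It also forces $y'z'>yz$, so $b'>b$. Finally, by (\ref{eq:search}) and (\ref{eq:slope}),
\[
\mu^XG^X(W)+\mu^YG^Y(W)=\rho W>\rho W'\ge\mu'^XG^X(W')+\mu^Y\left[G^Y(W)+a(W-W')\right].
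\]
So $kG^X(W)\ge k'G^X(W')+(W-W')\ge k'G^X(W')+G^X(W')-G^X(W)$, as required. \done

\pf{Propositions \ref{prop:myopic} and \ref{prop:eighth}}
We treat the optimal rule first. Take a tilt that backfires, and use the notation of Lemma \ref{lem:tilt}. Unlabeled quantities refer to category $X$. Let $n$ and $N+1$ be the numbers of indices $V_i$ that exceed $W$ and $W'$, respectively. Since $b'>b>0$, we have $N\ge n\ge1$ and $0<W'<V_N\le V_n\le W$. In particular $q<1$.

\emph{Reduction to one additional evaluation.} We claim that
\[
\frac{y}{y'}\ \ge\ \frac{G(V_N)}{G(V_n)}\ \ge\ \frac{V_0-V_N}{V_0-V_n}\ \ge\ \frac{p_0-p_N}{p_0-p_n}\ =\ \frac{z_N}{z_n}\ \ge\ \frac{z_{N+1}}{z_{n+1}} .
\]
The first inequality follows from Lemma \ref{lem:tilt}, as $G$ is nonincreasing. The second holds because $G$ is convex and $G(V_0)=0$. The third holds because $\psi$ is increasing and concave. The equality is (\ref{eq:bayes}). The last inequality holds because
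\[
\log z_i=\log p_0+\log(1-r^i)-\log(1-p_0+p_0r^i)
\]
is concave in $i>0$. Hence $y'z'=y'z_{N+1}\le yz_{n+1}$.

Put $\vartheta=\lambda_n/b_n$ and $\beta=yz_n/(1+yz_n)$. Then $\beta\ge b_n$ because $y\ge1$, and (\ref{eq:bayes}) gives $z_{n+1}/z_n=1+\vartheta/(1-\vartheta b_n)$. Therefore
\begin{equation}\label{eq:theta}
\text{loss}\le\frac1{1+yz_n}-\frac1{1+yz_{n+1}}=\frac{\vartheta\beta(1-\beta)}{1+\vartheta(\beta-b_n)}\le\frac\vartheta4 .
\end{equation}

\emph{Bounds on $\vartheta$.} Since $\rho W\le G(W)$ and $V_n\le W$, we have $\rho V_n\le G(V_n)$. Thus
\[
V_n/\delta\le U(\emptyset,V_n)\le b_nv+(1-b_n)\delta V_n .
\]
Substituting $v/V_n=\delta+(1-\delta)/\lambda_n$ gives $1/\delta\le\delta+(1-\delta)/\vartheta$, that is, $\vartheta\le\delta/(1+\delta)$.

Next, (\ref{eq:bayes}) implies $\lambda_i-\lambda_n\le q(p_0-p_n)\le qb_n$ and $\lambda_n\sum_{i<n}(1-b_i)\le b_n$. So $\rho V_n\le G(V_n)$ and (\ref{eq:Gsum}) yield $1/\delta\le q/\vartheta^2$. Hence $\vartheta\le\sqrt q\le\sqrt{q_H^B}$. This proves the upper bound.

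\emph{Sharpness.} Fix $0<\xi<\delta/(2(1+\delta))$. Let $v^B=1$, $q_H^B=1-\xi$ and $p_0^B=1/(2-2\xi)$, so that $\lambda_0^B=1/2$ and $\lambda_1^B=\xi$. Let $w^*=V_1^B$. Then $\Pr(\kappa^B=w^*)=\xi/2$, and (\ref{eq:Gsum}) gives $G^B(w^*)>\rho w^*$.

Fix any $p_0^A$ and any $q_H^A<q_H^B$, and write $W_\zeta=V^S(1-\zeta,\zeta)$. Since $W_0$ and $\kappa^A$ are proportional to $v^A$, the number $a_0=h^A(W_0)$ does not depend on $v^A$. Let $v^*$ be the value of $v^A$ at which $W_0=w^*$. At that value $G^A(w^*)=\rho w^*$, so $w^*<V^A(\emptyset)$, and $W_\zeta>w^*$ for all $\zeta>0$. For each small $\zeta$ we may therefore take $v^A$ just below $v^*$ so that $W_0<w^*<W_\zeta$, with $v^A\to v^*$ as $\zeta\to0$. By Lemma \ref{lem:formula}, the tilt from $(1-\zeta,\zeta)$ to $(1,0)$ raises $\Gamma^B$ by at least
\[
\frac\xi2(1-a_0)-\frac{\zeta}{(1-\zeta)h^A(W_\zeta)} .
\]
For small $\zeta$ we have $W_\zeta<V^A(\emptyset)$, so $h^A(W_\zeta)\ge p_0^Aq_H^A$. The second term thus vanishes as $\zeta\to0$.

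For fixed $\delta$, use $a_0\le p_0^A$. Letting $p_0^A\to0$ and $\xi\uparrow\delta/(2(1+\delta))$ gives the supremum $\delta/(4(1+\delta))$.

To have $A$ favored, fix instead $\xi<1/4$, any $p_0^B<p_0^A<\bar P^A<\bar P^B$, and $\delta$ near one. Let $q_H^A\to0$. Then $v^*\ge w^*/\psi(q_H^A)\to\infty$, so $v^A>v^B$. By (\ref{eq:bounds}), under the technology $(1,0)$ an $A$-candidate with posterior $p$ is evaluated only if $\psi(q_H^Ap)/\psi(q_H^A)>\delta p_0^A$. This ratio tends to $p$ uniformly, and one bad signal lowers the posterior by at most $q_H^A$. So she is set aside at a posterior of at least $\delta p_0^A-o(1)$, and (\ref{eq:bayes}) gives $\limsup a_0\le(1-\delta)/(1-p_0^A)$. Letting $\delta\to1$ and then $\xi\uparrow1/4$ gives the supremum $1/8$.

\emph{The myopic rule.} Redefine $\psi(\lambda)=\lambda$, $G^j(w)=V_0^j-w$ and $\rho=1/\delta-m>0$. Then $V_i=v\psi(\lambda_i)$ are the myopic values, and $u^S$ solves (\ref{eq:search}). Inequality (\ref{eq:slope}) holds, and both $G^j$ are positive at $W$ and $W'$ by assumption. The proofs of Lemmas \ref{lem:formula} and \ref{lem:tilt} and of (\ref{eq:theta}) therefore apply unchanged. Since $G^X(W)>G^Y(W)$, we have $V_0^X>V_0^Y$. So $\lambda_nv\le W\le\delta\lambda_0v\le\delta b_nv$. Thus $\vartheta\le\delta$, and the loss is at most $\delta/4$.

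In the sharpness construction we now have $w^*=\xi$, and $G^B(w^*)>\rho w^*$ holds for all $\xi<\delta/2$. For small $\zeta$, new candidates of both categories have a higher value than search. Under $(1,0)$, an $A$-candidate is evaluated exactly while $p>\delta p_0^A$. The same limits, with $\xi\uparrow\delta/2$ and $\xi\uparrow1/2$ respectively, give $\delta/4$ and $1/4$. \done

\pf{Proposition \ref{prop:reversal}}
Let $x=\mu_\zeta^A\in(0,1)$ and $w^*=\delta x^2$. Note that $\eta\in(0,1)$ and $\psi(\eta)=x$.

\emph{Category $A$.} For large $\Lambda$, let $v^A=1$ and $q^A=(\eta,1-\eta/\Lambda)$. A good signal multiplies the odds of being qualified by $\Lambda$. A bad one multiplies them by $\ell=(1-\eta)/(1-\eta/\Lambda)\in(1-\eta,1)$. Let the prior odds be $\Lambda$, and let $O^A=\ell^{1/2}\Lambda^2$. A good first signal leads to acceptance. After a bad first signal, one good signal never suffices. Within any fixed horizon, two good signals suffice once $\Lambda$ is large.

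As $\Lambda\to\infty$, the posterior at each fixed history tends to one. So, over any fixed horizon, probabilities and payoffs converge to those of the following \emph{limit candidate}. She is worth $1$. Her signals are iid, and good with probability $\eta$. She is accepted at once if her first signal is good, and otherwise at her second good signal. By discounting, $C(\sigma,\cdot)$ and $G$ converge uniformly on $[0,1]$. Hence each index converges, and so do the search indices.

The limit candidate's index is $\psi(\eta)=x$ when she needs one more good signal. When she needs two, it solves $w=\delta(\eta x+(1-\eta)w)$, and so equals $w^*$. For $w\ge w^*$ we have $C(\emptyset,w)=\eta+(1-\eta)\delta w$. Her initial index is therefore $x$, and
\begin{equation}\label{eq:plateau}
G^A(w^*)=\eta(1-\delta x)=(1-\delta)x,\qquad\text{so that}\qquad\rho w^*=xG^A(w^*).
\end{equation}

\emph{Category $B$.} Choose $\bar w\in(w^*,x)$ with $\bar w-w^*<\zeta(1-\delta)x$.

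For (i), put $b=\sqrt\eta$. Let $q^B=(1,1)$, $p_0^B=b$, $\bar P^B>\bar P^A$ and $v^B=\bar w/\psi(b)$. Then $v^B<1$, since $\psi(b)>x$.

For (ii), put $b=\eta$. Let $q^B=q^A$ and $v^B=\bar w/x<1$, with prior odds $\ell^{1/8}\Lambda$ and $O^B=\ell^{1/4}\Lambda^2$. This gives the same limit candidate, with payoffs scaled by $v^B$.

In both cases $A$ is favored for large $\Lambda$. In the limit, a $B$-candidate has initial index $\bar w$ and is accepted at her first evaluation with probability $b$. After a bad first signal her index is at most $\delta x\bar w<w^*$.

\emph{Comparison.} In the limit, (\ref{eq:slope}) gives $0<G^B(w^*)\le\bar w-w^*<\zeta G^A(w^*)$. Since $\mu^A=x-\zeta$, (\ref{eq:plateau}) implies
\[
\sum_j\mu^jG^j(w^*)<\rho w^*<\sum_j\mu_\zeta^jG^j(w^*),\qquad\sum_j\mu_\zeta^jG^j(\bar w)=xG^A(\bar w)<\rho\bar w .
\]
Thus $V^S(\mu)<w^*<V^S(\mu_\zeta)<\bar w<x$ in the limit. This gives the last claim of the proposition.

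Pick $w_0<w^*$ greater than both $\delta x\bar w$ and the limit of $V^S(\mu)$. The limit $A$-candidate is accepted in finite time almost surely, and her index is always at least $w^*$. Hence $h^A(w_0)\to1$, while $h^B(w_0)\to b$. For large $\Lambda$, both $\Gamma^A(\vec0)$ and $\Gamma^A(\mu)$ are at least $h^A(w_0)(1-h^B(w_0))$, which tends to $1-b$.

Under $\mu_\zeta$ and for large $\Lambda$, every candidate is set aside after one bad signal. So
\[
\limsup_{\Lambda\to\infty}\Gamma^A(\mu_\zeta)<\eta+\frac{x\eta}{x\eta+\mu_\zeta^Bb}.
\]
In (i), the right side is at most $\sqrt\eta\,(1+x/\mu_\zeta^B)\le\sqrt\eta/\mu_\zeta^B$. In (ii), it equals $\eta+x/m$. \done

\pf{Proposition \ref{prop:generic}}
There are countably many histories, and $G^j(0)$ and all $j$-indices are proportional to $v^j$. So, outside a countable set of ratios $v^A/v^B$, no positive $A$-index equals a $B$-index, and $G^A(0)\ne G^B(0)$. Let $X$ be the category with the larger $G^j(0)$, and $Y$ the other. For large $v^A/v^B$ we have $X=A$. Thus $q_H^X<1$ in both cases of the proposition.

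With positive probability, an $X$-candidate receives $n$ bad signals and then good signals until she is accepted. On this event $\kappa^X$ takes a positive value, which tends to zero with $n$ by (\ref{eq:bounds}). So $\kappa^X$ has arbitrarily small positive atoms. Choose an atom $w$ so small that $G^X(w)>G^Y(w)>0$ and
\[
m\equiv\frac{\rho w}{\alpha G^A(w)+(1-\alpha)G^B(w)}\le1 .
\]
Let $\mu=(\alpha m,(1-\alpha)m)$, so that $V^S(\mu)=w$. Obtain $\mu_+$ from $\mu$ by moving mass $\varepsilon$ from $Y$ to $X$, and $\mu_-$ by the opposite move. Then $V^S(\mu_-)<w<V^S(\mu_+)$, and both indices tend to $w$ as $\varepsilon\to0$.

Since $\kappa^Y$ has no atom at $w$, the probability of hiring the initial $Y$-candidate has the same limit under $\mu_+$ and $\mu_-$. With $a=h^Y(w)\in(0,1)$, the probability of hiring a later $Y$-candidate tends to
\[
(1-a)(1-b)\frac{\mu^Ya}{\mu^Ya+\mu^Xb},
\]
where $b=\Pr(\kappa^X>w)$ under $\mu_+$ and $b=\Pr(\kappa^X\ge w)$ under $\mu_-$. This expression is strictly decreasing in $b$, so $\Gamma^Y(\mu_+)>\Gamma^Y(\mu_-)$ for small $\varepsilon$. If $Y=A$, the tilt from $\mu_+$ to $\mu_-$ backfires. If $Y=B$, the tilt from $\mu_-$ to $\mu_+$ does. \done

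\pf{Proposition \ref{prop:exclusion}}
The bound on $\Gamma^A(\vec0)$ is (\ref{eq:nosearch}). It remains to show that $V^A(\emptyset)<V^S(\mu)$, since then no $A$-candidate is ever evaluated. Let $N^j$ be the number of evaluations until acceptance, so that $U^j(\emptyset,0)=p_0^jv^j\,\E[\delta^{N^j-1}\mid H]$. We estimate this with the exponential martingale of Wald (1944).

If $q_L^j<1$, the likelihood ratios $\ell^j(0)=(1-q_H^j)/q_L^j<1$ and $\ell^j(1)=q_H^j/(1-q_L^j)>1$ are finite. For $t\ge0$, let
\[
M^j(t)=\E\left[\ell^j(s)^t\mid H\right]=\E\left[\ell^j(s)^{1+t}\mid L\right].
\]
This function is continuous, equals $1$ at zero, and tends to infinity. Suppose $\delta M^j(t)=1$, and let $R_n$ be the product of the first $n$ likelihood ratios. Given $H$, the process $\delta^nR_n^t$ is a martingale and $N^j$ is almost surely finite. Let $D^j=O^j(1-p_0^j)/p_0^j$. Then $R_n<D^j$ for $n<N^j$, and $D^j\le R_{N^j}\le D^j\ell^j(1)$. The stopped martingale is bounded, so optional stopping gives
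\begin{equation}\label{eq:wald}
\bigl(D^j\ell^j(1)\bigr)^{-t}\le\E\bigl[\delta^{N^j}\mid H\bigr]\le(D^j)^{-t}.
\end{equation}

Fix $t>0$ with $\delta M^A(t)=1$. By (\ref{eq:bounds}) and (\ref{eq:wald}), $V^A(\emptyset)\le c_1(O^A)^{-t}$. Here and below, $c_1,c_2>0$ do not depend on the standards.

We claim that $V^S(\mu)\ge c_2(O^B)^{-t'}$ for some $t'\in[0,t)$. If $q_L^B=1$, then $U^B(\emptyset,0)$ does not depend on $O^B$, and (\ref{eq:bounds}) gives the claim with $t'=0$. Otherwise, $\ell^B(0)\le\ell^A(0)<\ell^A(1)<\ell^B(1)$, and both likelihood ratios have mean one given $L$. Comparing the strictly convex function $u\mapsto u^{1+t}$ with its chord over $[\ell^B(0),\ell^B(1)]$ shows that $M^B(t)>M^A(t)$. So $\delta M^B(t')=1$ for some $t'\in(0,t)$, and the claim follows from (\ref{eq:bounds}) and (\ref{eq:wald}).

Choose $\chi>1$ with $\chi t'<t$. If $O^B\le(O^A)^\chi$, then $V^A(\emptyset)/V^S(\mu)\le(c_1/c_2)(O^A)^{\chi t'-t}$. This is less than one for large $O^A$. \done

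\bigskip
The remaining proofs use one construction for conclusive good news. Write $q_j=q_H^j$ and $c=q_A+q_B-q_Aq_B$. For $\lambda\in(0,q_A]$, let
\[
\Phi(\lambda)=\delta\sum_j\mu^j\,\frac{q_j/\lambda-1}{1-\delta+\delta q_j},\qquad\Pi(\lambda)=\frac{\lambda(c-\lambda)}{q_Ac(1-\lambda)} .
\]

\begin{lem}\label{lem:construct}
Suppose good news is conclusive, $q_A<1$, and $\mu^A,\mu^B>0$. Let $\lambda\in(0,q_A)$ satisfy $\mu^A/m<\Pi(\lambda)$ and $\Phi(\lambda)=1$. Then the expansion to $\mu$ backfires for some $(v,p_0,\bar P)$ favoring $A$. If $q_B=1$, the condition $\Phi(\lambda)=1$ can be weakened to $\Phi(\lambda)\ge1$.
\end{lem}

\noindent\textbf{Proof.} Start with $v^A=v^B=1$, so that candidates are ranked by their chance of a good signal. A bad signal changes this chance from $u$ to $f_j(u)=(1-q_j)u/(1-u)$. On $(0,q_A)$, the map $f_A$ is increasing and $f_B(u)\le f_A(u)<u$. Take $\lambda^-<\lambda<\lambda^+<q_A$ close enough to $\lambda$ that $f_A(\lambda^+)<\lambda^-$.

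By iterating $f_j$ backwards, choose priors $p_0^A>p_0^B$, both tending to one, such that bad signals take the $A$-candidate exactly through $\lambda^-$ and, if $q_B<1$, take the $B$-candidate exactly through $\lambda^+$. Since
\[
\max\{w,p_0^j\psi(q_j)\}\le U^j(\emptyset,w)\le\max\{w,\psi(q_j)\},
\]
$G^j(w)$ tends uniformly to $\max\{\psi(q_j)-w,0\}$. The limit of $\sum_j\mu^jG^j(w)/(\rho w)$ at $w=\psi(\lambda)$ is then $\Phi(\lambda)$.

If $q_B<1$, it follows that $V^S(\mu)\to\psi(\lambda)$. So, for priors near one, $A$-candidates are set aside at $\lambda^-$ and $B$-candidates at $f_B(\lambda^+)$. If $q_B=1$, the limit of $V^S(\mu)$ lies in $[\psi(\lambda),1)$. Then $A$-candidates are set aside at $\lambda^-$ or earlier, and $B$-candidates at $0=f_B(\lambda^+)$. In both cases $h^B(V^S(\mu))\to1$, so $\limsup S^A\le\mu^A/m$.

Suppose evaluation of the two set-aside candidates were resumed. As $f_B(\lambda^+)<\lambda^-$ and $f_B\le f_A$, the $i$-th further evaluation of $A$ would precede that of $B$, for every $i$. If both are qualified, $B$ thus wins only if she needs strictly fewer evaluations, which has probability $q_B(1-q_A)/c$. Hence
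\[
\pi\ge\frac{\lambda^-}{q_A}\left(1-\frac{f_B(\lambda^+)}{q_B}\cdot\frac{q_B(1-q_A)}{c}\right).
\]
The right side tends to $\Pi(\lambda)$ as $\lambda^\pm\to\lambda$. Fix $\lambda^\pm$ so that it exceeds $\mu^A/m$, and then priors so that it exceeds $S^A$. Finally, raise $v^A$ slightly, and choose $p_0^A<\bar P^A<\bar P^B$. The strict index comparisons that locate the set-aside points are preserved, and $A$'s priority only improves. So the bounds on $\pi$ and $S^A$ still hold, and (\ref{eq:exploss}) applies. \done

\pf{Proposition \ref{prop:frontier}}
\emph{Sufficiency.} In (i), $\Pi(\lambda)=\lambda/q$, and the stated condition reads $\Phi(q\mu^A/m)>1$. Apply Lemma \ref{lem:construct} with $\lambda$ slightly above $q\mu^A/m$. In (ii), apply it with $\lambda=q\omega/(1+\omega)$, for which $\Phi(\lambda)=1$ and $\Pi(\lambda)=\bar\alpha(\omega)$.

For necessity, suppose that $A$ is favored and the expansion backfires. Let $W=V^S(\mu)$ and $r=1-q$, and normalize $v^A=1$. By (\ref{eq:exploss}), $S^A<\pi$, so $h^B(W)>0$. Let an $A$-candidate be set aside after $n\ge0$ bad signals. Write $x_i=(1-p_i^A)/p_i^A=x_0r^{-i}$.

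\emph{Necessity in (i).} Unlabeled quantities refer to $A$. We have $\pi\le p_n$, $h^A(W)=p_0(1-r^n)$ and $h^B(W)\le p_0$. So $S^A<\pi$ implies
\[
\Delta\equiv x_n-x_0=x_n(1-r^n)<\mu^B/\mu^A .
\]
Next,
\[
(1-b_i)\left(\frac{\lambda_i}{\lambda_n}-1\right)=p_0(r^ix_n-x_0)\le r^i\Delta,\qquad\frac{p_0}{\lambda_n}=\frac{1+p_0\Delta}{q}\le\frac{1+\Delta}{q}.
\]
Let $g=(1-\delta)V_n=\lambda_n(1-\delta V_n)$. By (\ref{eq:Gsum}), $G^A(V_n)\le g\Delta/(1-\delta r)$. A $B$-candidate is evaluated at most once, and has $p_0^B<p_0$ and $v^B<1$. Hence
\[
G^B(V_n)\le p_0(1-\delta V_n)-g\le g\left(\frac{1+\Delta}{q}-1\right).
\]
Since $V_n\le W$, we have $g/\delta=\rho V_n\le\sum_j\mu^jG^j(V_n)$. These inequalities give $\Phi(q/(1+\Delta))\ge1$. As $\Phi$ is strictly decreasing and $q/(1+\Delta)>q\mu^A/m$, we conclude that $\Phi(q\mu^A/m)>1$.

\emph{Necessity in (ii).} Here $V_i^A>V_i^B$ for all $i$, and $p_0^A>p_0^B$. So $h^A(W)\ge h^B(W)$, and $\mu^A/m\le S^A<\pi$. It remains to show that $\pi\le\bar\alpha(\omega)$.

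A $j$-candidate whose odds of being unqualified are $x$ has index $v^j/(K_0+K_1x)$, where $K_0=(1-\delta+\delta q)/q$ and $K_1=(1-\delta)/q$. All indices are below $1/K_0$, so (\ref{eq:search}) gives $\rho W\le m(1/K_0-W)$. Therefore $K_0+K_1x_n\ge1/W\ge K_0(1+\rho/m)$, which means $x_n\ge1/\omega$.

Let $\hat x$ be the $B$-candidate's odds of being unqualified just before her last evaluation. Then $(K_0+K_1\hat x)/v^B<1/W\le K_0+K_1x_n$, so
\[
K_1\left(x_n-\hat x/v^B\right)>K_0\left(1/v^B-1\right)>0 .
\]
Thus $\hat x<x_n$, and the displayed inequality persists when both odds are multiplied by $r^{-i}$. If evaluation were resumed, the $i$-th further evaluation of $B$ would therefore precede the $(i+1)$-th of $A$. If both are qualified, $B$ then wins whenever she needs strictly fewer evaluations, which has probability $r/(1+r)$. When set aside, $B$ is qualified with probability $r/(r+\hat x)>r/(r+x_n)$. Hence
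\[
\pi\le\frac1{1+x_n}\left(1-\frac r{r+x_n}\cdot\frac r{1+r}\right)=\bar\alpha(1/x_n)\le\bar\alpha(\omega).
\]
\done

\pf{Proposition \ref{prop:class}}
\emph{Part (i), $q^A=(1,1)$.} Then $q^B=(1,1)$. If $A$ is favored, $V^A(\emptyset)=v^A\psi(p_0^A)$ exceeds $V^B(\emptyset)$, and hence exceeds $V^S(\mu)$. So the initial $A$-candidate is evaluated first, and $\Gamma^A(\mu)\ge p_0^A=\Gamma^A(\vec0)$.

\emph{Part (i), $q_L^A=1$ and $q_H^A<1$.} Good news is conclusive. Since $c\ge q_A(2-q_A)$,
\[
\Pi\left(\frac{q_A}{1+q_A}\right)=1-\frac{q_A}{(1+q_A)c}\ge1-\frac1{(1+q_A)(2-q_A)}>\frac12 .
\]
Choose $\lambda<q_A/(1+q_A)$ and $\alpha<1$ with $1/2<\alpha<\Pi(\lambda)$. Let $\mu=(\alpha m,(1-\alpha)m)$. At $m=1$, the limit of $\Phi(\lambda)$ as $\delta\to1$ is at least $1/\lambda-1/q_A>1$. Since $\Phi(\lambda)$ is proportional to $m$, for every $\delta$ near one there is $m\in(0,1)$ with $\Phi(\lambda)=1$. Lemma \ref{lem:construct} applies.

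\emph{Part (i), $q_L^A<1$.} If $q^A\neq q^B$, Proposition \ref{prop:exclusion} applies. The following argument also covers $q^A=q^B$. Fix $\mu^A>\mu^B>0$ and $p_0^B<p_0^A<\bar P^A$. An $A$-candidate's posterior at acceptance is at most $\hat P<1$, the update of $\bar P^A$ by one good signal. Choose $\bar P^B>\hat P$ and $1=v^B<v^A<\bar P^B/\hat P$. Put $w=\hat Pv^A<\bar P^B$. Then $V^A(\emptyset)\le w$ for every $\delta$.

Let $n$ be the number of consecutive good signals that a new $B$-candidate needs, and $\beta>0$ their probability. Evaluating her $n$ times shows that
\[
U^B(\emptyset,w)\ge\delta^n\left(\beta\bar P^B+(1-\beta)w\right).
\]
As $\delta\to1$, therefore, $G^B(w)$ stays bounded away from zero while $\rho w\to0$. So $V^S(\mu)>w$ for every $\delta$ near one. Then $\Gamma^A(\mu)=0$, whereas $\Gamma^A(\vec0)>0$ by (\ref{eq:nosearch}).

\emph{Part (ii).} If $q_H^A<1$, apply Proposition \ref{prop:generic} with priors and standards that favor $A$, and with $v^A/v^B$ large.

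If $q_H^A=1$, then $q_H^B=1$, and a bad signal sends any candidate's index to zero. Consider a history $\sigma$ of good signals such that $(\sigma,1)$ does not yet lead to acceptance. At $w=V(\sigma,1)>0$ we have $C(\sigma,w)=\delta w<w$, so $V(\sigma)<V(\sigma,1)$. Hence $\kappa^j\in\{0,V^j(\emptyset)\}$, and $h^j$ takes only one positive value. The conclusion $b'>b>0$ of Lemma \ref{lem:tilt} is then impossible, so no tilt backfires. \done

\section{Omitted proofs}\label{app:lemmas}

\noindent\textbf{Proof of Lemma \ref{lem:index}.} We follow Whittle (1980). Let $W=V^S(\mu)$. For a pool of candidates $i$, write $U_i(w)$, $C_i(w)$ and $V_i$ for their current values. The right derivative $U_i'$ is nondecreasing, lies in $[0,1]$, and equals one for $w\ge V_i$. Define the bounded function of the pool
\[
F=W+\int_W^\infty\Bigl(1-\prod_iU_i'(w)\Bigr)dw .
\]
It suffices to show that $F$ solves the Bellman equation, with the maximum attained by the stated rule.

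Let $\nu_i$ be the probability measure on $[W,\infty)$ whose distribution function on that half-line is $\prod_{k\ne i}U_k'$. It does not depend on the history of candidate $i$. Since $U_i(W)=W+\int_W^\infty(1-U_i')\,dw$,
\[
\int U_i\,d\nu_i=U_i(W)+\int_W^\infty U_i'\Bigl(1-\prod_{k\ne i}U_k'\Bigr)dw=F .
\]
Evaluating $i$, with continuation value $F$, therefore yields $\int C_i\,d\nu_i\le F$. If $V_i$ is the highest index and $V_i>W$, then $\nu_i$ is supported on $[W,V_i]$. There $C_i=U_i$, so equality holds.

Adding a new $j$-candidate raises $F$ by
\[
\int_W^\infty\bigl(1-\partial_wU^j(\emptyset,w)\bigr)\prod_iU_i'(w)\,dw\le G^j(W).
\]
By (\ref{eq:search}), search thus yields at most $\delta(F+\rho W)=\delta F+(1-\delta)W\le F$. If all $V_i\le W$, then $\prod_iU_i'=1$ on $[W,\infty)$ and $F=W$, so equality holds throughout. \done

\pf{Lemma \ref{lem:formula}}
A candidate's index stays at or above her $\kappa$ until she is accepted. Conversely, for any $w>0$ with $w\ge\kappa$, her index falls to $w$ or below after finitely many evaluations, and before acceptance. When $\kappa=0$, this holds because her index tends to zero.

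Suppose $\kappa^A>W$ and $\kappa^A\ge\kappa^B$. The committee never searches, and evaluates the $B$-candidate only while her index exceeds $\kappa^A$. So she is evaluated finitely often and is not accepted, and the $A$-candidate is hired. The case $\kappa^B>\max\{\kappa^A,W\}$ is similar, using a level $w\in(\kappa^A,\kappa^B)$.

Now suppose $\kappa^A,\kappa^B\le W$. If $\mu=\vec0$, then $W=0$ and neither candidate is ever accepted. If $\mu\ne\vec0$, both are set aside in finite time and never evaluated again. Each later search produces, independently, a $j$-candidate who is hired with probability $\mu^jh^j(W)$. If it produces no hire, the committee searches again. Since $\rho W>0$, some $\mu^jG^j(W)$ is positive, and hence so is $\mu^jh^j(W)$. This gives the formula for $S^j$.

Finally, the expansion changes the outcome only when $\kappa^A,\kappa^B\le W$. On that event it replaces the probability $\pi$ by $S^A$, which proves (\ref{eq:exploss}). \done

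\end{document}
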